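\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\title{\bf Classification of KPP transition fronts\\ in a two-patch habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the transition fronts of a one-dimensional model made of two homogeneous KPP patches, coupled by density and flux conditions at an interface. Let $\mu_1$ and $\mu_2$ be the growth rates at zero density in the left and right patches. A front moving from the left patch to the right one exists if and only if $\mu_2<2\mu_1$, whatever the diffusivities and the interface parameter. Under this condition, the fronts are in one-to-one correspondence with an explicit set of finite measures. Each front has asymptotic past and future speeds and profiles, and we find all the pairs of speeds that occur. Critical fronts are included, and the reaction terms need not be concave.
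\vskip 0.1cm
\noindent{\small{\it Mathematics Subject Classification}: 35B08; 35C07; 35K57.}
\vskip 0.1cm
\noindent{\small{\it Key words}: Transition fronts; Entire solutions; KPP reactions; Interface conditions.}
\end{abstract}

\section{Introduction}

\subsection{The model}

This paper determines all the transition fronts of the problem
\begin{equation}\label{model}
\begin{cases}
u_t=d_1u_{xx}+f_1(u),&t\in\R,\ x\in I_1:=(-\infty,0),\\
u_t=d_2u_{xx}+f_2(u),&t\in\R,\ x\in I_2:=(0,+\infty),\\
u(t,0^-)=u(t,0^+),\quad u_x(t,0^-)=\sigma u_x(t,0^+),&t\in\R,
\end{cases}
\end{equation}
where $d_1,d_2,\sigma>0$. The functions $f_i\in C^1(\R)$, with $\mu_i:=f_i'(0)$, satisfy for some $K_i>0$
\begin{equation}\label{kpp}
f_i(0)=f_i(K_i)=0,\quad 0<f_i(s)\le\mu_is\ \text{ in }(0,K_i),\quad f_i'(K_i)<0,\quad f_i<0\ \text{ in }(K_i,+\infty),
\end{equation}
and, for some $C,\omega>0$,
\begin{equation}\label{fw}
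f_i(s)\ge\mu_is-Cs^{1+\omega}\quad\text{in }[0,K_i].
\end{equation}
These are the standing assumptions of Hamel and Zhang \cite{HZ}, and we make no others.

The unknown $u$ is a rescaled population density in a landscape with two types of habitat. The parameter $\sigma$ records the preference for one habitat shown by individuals that reach the common boundary. The interface conditions originate in the work of Ovaskainen and Cornell \cite{OC} and of Maciel and Lutscher \cite{ML}. A transition front describes an invasion that starts at $-\infty$, crosses the interface, and keeps a bounded width at all times.

\subsection{Transition fronts for homogeneous and heterogeneous KPP equations}

Transition fronts were introduced by Berestycki and Hamel \cite{BH07,BH12} as an extension of the traveling fronts of \cite{Fisher,KPP}. They form a large family even for $u_t=u_{xx}+f(u)$. For concave $f\in C^2$, Hamel and Nadirashvili \cite{HN} built entire solutions by mixing traveling fronts according to a measure. They showed that these include all the entire solutions which are strictly supercritical as $t\to-\infty$. Hamel and Rossi \cite{HR} identified the transition fronts in this family and their speeds. They conjectured that every transition front has asymptotic speeds and profiles. Recently, Guo, Wang and Zhou \cite{GWZ} proved that every entire solution is a limit of finite mixtures, in any dimension. Their proof gives a measure representation that includes the critical part. It concerns the homogeneous equation and relies on the concavity of $f$.

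In heterogeneous media, fronts may fail to exist. Nolen, Roquejoffre, Ryzhik and Zlato\v s \cite{NRRZ} showed that a strong localized increase of the growth rate excludes all of them, while a weak one allows a range of speeds. Zlato\v s \cite{Z} constructed fronts from generalized eigenfunctions of the linearized operator, provided the top of its spectrum is less than twice the infimum of the growth rate. For a growth rate with two values, this condition reads $\max(\mu_1,\mu_2)<2\min(\mu_1,\mu_2)$. His result does not cover the interface conditions in \eqref{model}, and it leaves open the existence of a front with maximal decay. An upper bound for the speeds in almost periodic media is proved in \cite{LXZZ}.

For \eqref{model} itself, the only previous result known to us is the main theorem of \cite{HZ}. It provides one transition front when
\begin{equation}\label{HZ}
\mu_1<\mu_2<\mu_1\Big(2-\frac{d_2}{d_1\sigma^2}\Big)\qquad\text{or}\qquad \mu_2<\mu_1<\mu_2\Big(2-\frac{d_1\sigma^2}{d_2}\Big).
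\end{equation}
The existence of other fronts and their classification are posed there as open problems. We solve both.

\section{The main results}

\subsection{What is known about \eqref{model}}

A classical solution of \eqref{model} is continuous, and is $C^1$ in $t$ and $C^2$ in $x$ up to the interface on each side. We use the following facts from \cite{HLZ,HLZ2}. The Cauchy problem is well posed for nonnegative bounded continuous data. The comparison principle and local Schauder estimates hold. There is a unique positive bounded stationary solution $V$, it is monotone, and $V(-\infty)=K_1$, $V(+\infty)=K_2$.

\subsection{Notation and the notion of transition front}

The equation $u_t=d_iu_{xx}+f_i(u)$ has a traveling front $\phi_{i,c}(x-ct)$, decreasing from $K_i$ to $0$, exactly when $c\ge c_i^*:=2\sqrt{d_i\mu_i}$. Let $\lambda$ be the smallest root of $d_i\lambda^2-c\lambda+\mu_i=0$. The profile is unique up to shifts, and it can be normalized so that, as $z\to+\infty$, $\phi_{i,c}(z)\sim e^{-\lambda z}$ if $c>c_i^*$ and $\phi_{i,c}(z)\sim ze^{-\lambda z}$ if $c=c_i^*$; see \cite{AW,U}. For $\rho>\mu_i$ we set
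\[
c_i(\rho):=\rho\sqrt{\frac{d_i}{\rho-\mu_i}}\quad\text{if }\rho\le2\mu_i,\qquad c_i(\rho):=c_i^*\quad\text{if }\rho\ge2\mu_i.
\]

Throughout the paper, an \emph{entire solution} is a positive bounded classical solution defined in $\R^2$.

\begin{definition}\label{deffront}
An entire solution $u$ is a transition front (connecting $V$ and $0$) if there is a locally bounded function $X:\R\to\R$ such that, uniformly in $t\in\R$,
\[
u(t,x)-V(x)\to0\ \text{ as }x-X(t)\to-\infty,\qquad u(t,x)\to0\ \text{ as }x-X(t)\to+\infty.
\]
Its past and future speeds are the limits $c_\pm=\lim_{t\to\pm\infty}X(t)/t$, when they exist.
\end{definition}

\subsection{The main results}

\begin{theorem}\label{th1}
Assume \eqref{kpp} and \eqref{fw}.
\begin{enumerate}
\item[(i)] Problem \eqref{model} has a transition front if and only if $\mu_2<2\mu_1$.
\item[(ii)] Every transition front is increasing in $t$ and has past and future speeds $c_\pm$. The function $X$ can be chosen so that
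\begin{align*}
&\sup_{x\in\R}\big|u(t,x)-\phi_{1,c_-}(x-X(t))\big|\to0&&\text{as }t\to-\infty,\\
&\sup_{x\in\R}\Big|u(t,x)-\frac{V(x)}{K_2}\,\phi_{2,c_+}(x-X(t))\Big|\to0&&\text{as }t\to+\infty.
\end{align*}
\item[(iii)] The pairs $(c_-,c_+)$ that occur are exactly the pairs $(c_1(\rho_-),c_2(\rho_+))$ with
\[
\mu_1\le\rho_+\le\rho_-\le2\mu_1,\qquad\rho_->\mu_1,\qquad\rho_+>\mu_2.
\]
\end{enumerate}
\end{theorem}

Neither the threshold nor the set of speeds depends on $\sigma$. If $\mu_1\ge2\mu_2$, all the fronts have future speed $c_2^*$. If $\mu_2<\mu_1<2\mu_2$, the future speeds fill the compact interval $[c_2^*,c_2(\mu_1)]$. If $\mu_1<\mu_2<2\mu_1$, the past speeds fill $[c_1^*,c_1(\mu_2))$, and the future speeds fill $[c_2(2\mu_1),+\infty)$, which does not contain $c_2^*$.

Theorem \ref{th1} comes from a complete list of the fronts. To state it, we use the time $\mu_1t$ and, in $I_i$, the space variable $x\sqrt{\mu_1/d_i}$. This preserves transition fronts, replaces $\sigma$ by $\sigma\sqrt{d_1/d_2}$, and divides $f_i$ by $\mu_1$. From now on, we therefore assume that
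\[
d_1=d_2=1,\qquad\mu_1=1,\qquad\mu_2=:\mu.
\]
Let $\mu<2$ and $k_0:=\sqrt{\max(\mu-1,0)}$. For $k\ge k_0$, put $\kappa(k):=\sqrt{k^2+1-\mu}$ and
\begin{equation}\label{ek}
e_k(t,x):=e^{(1+k^2)t}\times\begin{cases}\cosh kx-\sigma\kappa(k)\dfrac{\sinh kx}{k},&x\le0,\\[4pt] e^{-\kappa(k)x},&x\ge0.\end{cases}
\end{equation}
Here and below, quotients of the form $0/0$ are extended by continuity. The functions $e_k$ are positive and solve the linearization of \eqref{model} at $0$, interface conditions included. We write $E:=e_1$ and
\[
J:=\{k\in[k_0,1]:\kappa(k)>0\}.
\]
A \emph{measure on $J$} means a nonzero, nonnegative, finite Borel measure $m$. We denote its mass by $|m|$, and the smallest and largest points of its support in $[k_0,1]$ by $k_+$ and $k_-$, so that $k_+\le k_-$. We set
\[
v_m(t,x):=\int\frac{e_k(t,x)-e_{2-k}(t,x)}{1-k}\,dm(k).
\]

\begin{definition}
An entire solution $u$ has trace $m$ if there are $C,T>0$ such that
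\begin{equation}\label{trace}
|u-v_m|\le C\Big(\frac{|v_m|}{|t|}+E\Big)\quad\text{for }t\le-T,\ x\ge2t.
\end{equation}
\end{definition}

Let $\cE$ be the set of entire solutions such that $u(0,x)\to0$ as $x\to+\infty$. It contains all the transition fronts.

\begin{theorem}\label{th2}
Assume \eqref{kpp}, \eqref{fw} and $\mu<2$. For each measure $m$ on $J$, there is exactly one entire solution $u_m$ with trace $m$. The map $m\mapsto u_m$ is a bijection onto $\cE$. The solution $u_m$ is a transition front if and only if $k_->0$ and $\kappa(k_+)>0$. In that case, $c_-=c_1(1+k_-^2)$ and $c_+=c_2(1+k_+^2)$.
\end{theorem}

Let us explain these statements. In $I_1$, the mode $e_k$ is the sum of an incident wave $e^{-kx}$ and a reflected wave $e^{kx}$. The reflected wave vanishes when $k=\sigma\kappa(k)$. The front of \cite{HZ} corresponds to a Dirac mass at this value of $k$, and \eqref{HZ} says that the mode is supercritical in both patches. In general, a front in $I_1$ makes $u(t,0)$ grow at a rate at most $2\mu_1$, whereas an exponential tail in $I_2$ requires a rate larger than $\mu_2$. This is the origin of the threshold. The Dirac mass at $k=1$ gives the front with maximal decay. The weight $1/(1-k)$ need not be integrable with respect to $m$, and subtracting $e_{2-k}$ compensates for this.

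The case $f_1=f_2$, $\sigma=1$ is the homogeneous equation. There, Theorem \ref{th1} gives the conclusion conjectured in \cite{HR} without concavity; for concave $f$, one should compare with \cite{GWZ}. We do not classify the entire solutions outside $\cE$, such as those made of two colliding fronts.

Several tools are borrowed. The nonexistence proof follows the propagation along rays of \cite{NRRZ}. Replacing the nonlinear term by a Dirichlet condition on a moving boundary is an idea of Bramson \cite{B}, see also \cite{HNRR}. Linear evolutions issued from the remote past are used for the noncritical part in \cite{GWZ}, and supercritical subsolutions written as functions of a linear solution appear in \cite{Z}. We also use the argument of \cite{KT,P} for ancient linear solutions, the sliding method as in \cite{BH07}, and, for large positive times, ideas of \cite{KPP,U}.

\section{Preliminary estimates and nonexistence}

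In this section $\mu>0$ is arbitrary. The letters $C$ and $\delta$ denote positive constants that may change from line to line, and $K:=\max(K_1,K_2)$. We set
\[
\cP z:=z_t-z_{xx}-\mu_iz\quad\text{in }I_i.
\]
In a domain that meets the interface, the inequality $\cP z\le F$ includes the continuity of $z$ and $z_x(t,0^-)\le\sigma z_x(t,0^+)$, and similarly for $\ge$ and $=$. In the variable equal to $x$ in $I_1$ and to $\sigma x$ in $I_2$, the operator $\cP$ is uniformly parabolic, in divergence form, with bounded coefficients, and these relations can be read in the weak sense. We may thus use local estimates, the maximum principle for functions with at most exponential growth in $x$, and the Harnack inequality \cite{AS,LSU}. The latter says that a nonnegative solution of $\cP z=bz$, with $b$ bounded, satisfies $z(s,y)\le C_Rz(t,x)$ whenever $1/R\le t-s\le R$ and $|x-y|\le R$. The constant depends only on $R$, $\sigma$, $\mu$ and $\|b\|_\infty$.

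The solutions of \eqref{model} starting from a large constant or from a small positive constant are monotone in time, hence they converge to $V$. Comparing with them from a remote initial time, we see that every entire solution satisfies $u\le V\le K$, and that $u=V$ for $t\le0$ if $\inf_{t\le0}u>0$. Fix $\Lambda$ such that $f_i(s)\ge\mu_is-\Lambda s^{1+\omega}$ in $[0,K]$. Then
\begin{equation}\label{g}
\cP u=-gu,\qquad0\le g\le\Lambda u^\omega.
\end{equation}
Up to rescaling, the two homogeneous equations are special cases of \eqref{model}, so that all our results apply to them.

\subsection{Three general lemmas}

\begin{lemma}\label{ray}
Let $u$ be an entire solution, $i\in\{1,2\}$, $c\in\R$, $\ep>0$ and $r:=\mu_i-c^2/4-\ep$. There is $a>0$ such that
\[
u(s+T,y+cT)\ge a\min\big(1,u(s,y)e^{rT}\big)\quad\text{whenever }T\ge1\text{ and }y,\,y+cT\in\overline{I_i}.
\]
\end{lemma}

\begin{proof}
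For $T\le3$, this is the Harnack inequality. Let $T>3$. Choose $\ell$ with $\pi^2/\ell^2\le\ep/2$, and $\eta>0$ with $f_i(s)\ge(\mu_i-\ep/2)s$ in $[0,\eta]$. Let $\Psi$ be the multiple of $e^{-cz/2}|\sin(\pi z/\ell)|$ with maximum $1$, on $[-\ell,0]$ if $i=1$ and on $[0,\ell]$ if $i=2$. The function
\[
\min\big(\eta,\delta u(s,y)e^{r(t-s-1)}\big)\,\Psi(x-y-c(t-s)),\qquad s+1\le t\le s+T,
\]
is supported in $\overline{I_i}$. For small $\delta$, it is a subsolution, and it lies below $u$ at time $s+1$ by the Harnack inequality. Compare up to time $s+T-1$, and apply the Harnack inequality again.
\end{proof}

\begin{lemma}\label{rear}
Let $u$ be an entire solution, and let $X$ be defined in $\R$ or in an interval $(-\infty,t_0]$. Assume that $X(-\infty)=-\infty$, $|X(t)-X(s)|\le C(1+|t-s|)$ and $\inf_tu(t,X(t))>0$. Then $u(t,x)-V(x)\to0$ as $x-X(t)\to-\infty$, uniformly in $t$.
\end{lemma}

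\begin{proof}
If $X(t)-x$ is large, there is $s\le t-2$ with $|X(s)-x|\le C$. The Harnack inequality and Lemma \ref{ray} with $c=0$ give $u(t,x)\ge a'$, for a fixed $a'>0$. Now let $x_n-X(t_n)\to-\infty$. Any limit of $u(t_n+\cdot,x_n+\cdot)$ solves a translate of \eqref{model} or one of the homogeneous equations, and is at least $a'$ for $t\le0$. For $t\le0$, it therefore equals the positive steady state of that problem, which is the limit of $V(x_n+\cdot)$.
\end{proof}

The next lemma is a version of \cite[Theorem 3.5]{BH07}. We include the short proof.

\begin{lemma}\label{liou}
Let $U$ be an entire solution of $U_t=U_{xx}+f_i(U)$, and let $\phi$ be a translate of $\phi_{i,c}$. If $U(t,ct+z)/\phi(z)\to1$ as $z\to+\infty$, uniformly in $t\in\R$, then $U(t,x)=\phi(x-ct)$.
\end{lemma}

\begin{proof}
We regard $U$ as a function of $(t,z)$. By Lemma \ref{rear}, there is $R$ such that, for $z\le-R$, both $U$ and $\phi$ take values in an interval $[K_i-\eta,K_i]$ where $f_i'\le-\eta$. By the maximum principle, if $h\ge0$ and $U\le\phi(\cdot-h)$ for $z\ge-R$, this inequality holds everywhere.

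All limits of time translates of $U$ have the same tail as $U$. The strong maximum principle thus gives $\sup_{z\ge-R}U<K_i$, and so $U\le\phi(\cdot-h)$ for large $h$. Let $h^*$ be the infimum of such $h>0$, and suppose that $h^*>0$. Since $\phi(z-h)/\phi(z)\to e^{\lambda h}$, there is $R'$ such that the inequality holds for $z\ge R'$ and all $h\ge h^*/2$. Moreover, $\phi(\cdot-h^*)-U$ has a positive infimum in $\R\times[-R,R']$. Otherwise, a limit of time translates of $U$ would coincide with $\phi(\cdot-h^*)$, which has a different tail. Hence $h^*$ can be decreased, a contradiction. So $U\le\phi$, and the reverse inequality is proved in the same way.
\end{proof}

\subsection{There is no transition front if $\mu\ge2$}

\begin{lemma}\label{decay}
If $u\in\cE$, then $u(t,x)\to0$ as $x\to+\infty$, locally uniformly in $t$. If $u$ is a transition front, then $X(t)\le X(s)+C(1+t-s)$ for all $s\le t$, and $u(t,\cdot)$ decays exponentially at $+\infty$ for each $t$.
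\end{lemma}

\begin{proof}
Let $\hat x:=\sigma x$ for $x\le0$ and $\hat x:=x$ for $x\ge0$. For large $C$, the function $e^{C(t-s)}(\eta+Ke^{\hat y-\hat x})$ is a supersolution. Hence, if $u(s,\cdot)\le\eta$ in $[y,+\infty)$, then
\[
u(t,x)\le C\big(\eta+e^{-\delta(x-y)}\big)\quad\text{for }s\le t\le s+1,\ x\ge y.
\]
This and the Harnack inequality give the first claim. For a transition front, the same bound gives $u(t,x)<\frac12\inf V$ for $s\le t\le s+1$ and $x\ge X(s)+C$. The estimate on $X$ follows. Consequently, $u(t+\delta x,x)\to0$ as $x\to+\infty$ if $\delta$ is small. Lemma \ref{ray} with $c=0$ then yields $u(t,x)\le e^{-\mu\delta x/2}$ for large $x$.
\end{proof}

\begin{proposition}\label{nonex}
If $\mu\ge2$, problem \eqref{model} has no transition front.
\end{proposition}

\begin{proof}
Suppose that $u$ is one, so that $u(0,x)\le Ce^{-\delta x}$ for $x\ge0$. Apply Lemma \ref{ray} from $(t,0)$ to $(0,2\delta|t|)$, with $\ep=\delta^2/2$. This gives
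\[
u(t,0)\le Ce^{\rho t}\quad\text{for }t\le0,\qquad\text{where }\rho:=\mu+\delta^2/2>2.
\]
Write $\rho=1+k^2$ with $k>1$. Choose $\ep>0$ such that $k':=k+\ep/(2k)$ satisfies $c':=\rho/k'>2$. We claim that
\[
u(s,y)\le Ce^{\rho s+k'|y|}\quad\text{for }s\le-1,\ y\le0.
\]
Let $T:=|y|/(2k)$. If $1\le T\le|s|$, the claim follows from Lemma \ref{ray} applied from $(s,y)$ to $(s+T,0)$. If $T<1$, it follows from the Harnack inequality. If $T>|s|$, the exponent is positive, because $2k^2>\rho$.

Since $u$ is bounded and $k'>1$, the claim implies $u(s,y)\le Ce^{c's-y}$. The maximum principle in $I_1$ then gives
\[
u(t,x)\le Ce^{(c'-2)s}e^{2t-x}+Ce^{\rho t}\quad\text{for }s\le t\le0,\ x\le0.
\]
Letting $s\to-\infty$, we get $u\le Ce^{\rho t}$ in $I_1$. This contradicts $u(t,-\infty)=K_1$.
\end{proof}

\section{The entire solutions that vanish at $+\infty$}\label{sec4}

In the rest of the paper, $\mu<2$. This section proves that $m\mapsto u_m$ is a well-defined bijection onto $\cE$. We first build super- and subsolutions to the right of the lines $x=2t-L$, and use them to construct a solution with a given trace. We then show that every element of $\cE$ has a trace. Finally, we describe the solutions as $t\to-\infty$ and deduce their uniqueness.

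\subsection{Super- and subsolutions}

We always write $q:=1-k$. Fix $k_1\in(k_0,1)$ and $\alpha>0$ such that
\[
q_1:=1-k_1\le1/8,\qquad1+\alpha<k_1(1+\omega).
\]
For $L\ge0$, we set
\[
\zeta:=x-2t+L,\qquad\hat\zeta:=\min(x,0)-2t+L,\qquad\Omega_L:=\{t\le-1,\ \zeta\ge0\},\qquad E^L:=e^{-L}E,
\]
\[
\beta_k=\beta_k(t,L):=e^{q^2t+kL},\qquad p_k^L:=\frac{e_k-e^{-2qL}e_{2-k}}{q},\qquad v_m^L:=\int p_k^L\,dm(k).
\]
Thus $v_m^0=v_m$ and $\cP v_m^L=0$. For $x\le0$, let
\[
a_k(x):=\frac{1+e^{2kx}}2+\sigma\kappa(k)\frac{1-e^{2kx}}{2k}\ge\frac12,\qquad b_k:=\frac{a_k-a_{2-k}}q,
\]
and let $A_k:=a_k(-\infty)$ for $k>0$. A direct computation gives, for $x\le0$,
\begin{equation}\label{left}
e_k=\beta_ka_ke^{-k\zeta},\qquad E^L=a_1e^{-\zeta},\qquad p_k^L=\beta_ke^{-\zeta}\Big(2a_k\frac{\sinh q\zeta}{q}+b_ke^{-q\zeta}\Big).
\end{equation}
The functions $a_k$ and $\partial_ka_k$ are bounded for $k\in[k_1,2]$. Hence $a_k+|b_k|\le C$ for $k\in[k_1,1]$. For all $k\in[k_0,1]$, we have $b_k\ge-C$ and $a_k+|b_k|\le C(1+|x|)$. For $x\ge0$, the ratio $p_k^L/E$ is nondecreasing in $x$, and $e_{2-k}/E$ is nonincreasing. Therefore, in $\Omega_L$, with constants independent of $k\in[k_0,1]$ and $L$,
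\begin{equation}\label{low}
p_k^L\ge\beta_k(\delta\hat\zeta-C)E^L,\qquad e^{-2qL}e_{2-k}\le C\beta_kE^L.
\end{equation}
In particular, $|v_m^L-v_m|\le CLE$ in $\Omega_0$. From \eqref{ek}, and from $1-e^{-y}\le y$ when $k\ge k_1$, we also get
\begin{equation}\label{right}
0\le p_k^L\le C(|t|+L)e^t\quad\text{for }t\le-1,\ x\ge0.
\end{equation}

Next, $Y^L:=e^{-(1+\alpha)L-\alpha^2t}e_{1+\alpha}$ satisfies $\cP Y^L=-\alpha^2Y^L$. It equals $a_{1+\alpha}e^{-(1+\alpha)\zeta}$ for $x\le0$, and $Y^L\le CE^L$ in $\Omega_L$. Hence $Z^L:=(C+1)E^L-Y^L$ satisfies, in $\Omega_L$ and uniformly in $L$,
\begin{equation}\label{Z}
E^L\le Z^L\le CE^L,\qquad\cP Z^L\ge\frac{\alpha^2}2e^{-(1+\alpha)\zeta}\one_{x\le0}.
\end{equation}

Given a measure $m$ on $J$ and a large $T$, we call a pair $(t_0,L)$ \emph{admissible} if
\[
t_0\le-T,\qquad0\le L\le q_1^2|t_0|/2,\qquad\int\beta_k(t_0,L)\,dm\le|m|,
\]
and we then write $D:=\Omega_L\cap\{t\le t_0\}$. The pair $(-T,0)$ is always admissible.

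\begin{lemma}\label{barrier}
There are $T,C_0,C_1,C$, independent of the admissible pair, such that the functions
\[
\overline u:=v_m^L+C_0E^L,\qquad\underline u:=\Big(1-\frac1{|t|}\Big)\overline u-C_1Z^L
\]
satisfy in $D$
\begin{equation}\label{ubar}
2KE^L\le\overline u\le C(1+\zeta)e^{-k_1\zeta}\one_{x\le0}+Ce^{q_1^2t/3},
\end{equation}
\[
\cP\overline u=0,\qquad\cP\underline u\le-\Lambda\overline u^{1+\omega}.
\]
Moreover, $\overline u\ge K$ on $\{\zeta=0\}$, and $\underline u\le0$ wherever $\overline u\ge K$.
\end{lemma}

\begin{proof}
In $D$, we have $\int\beta_k\,dm\le|m|$, and $\beta_k\le e^{q_1^2t/2}$ for $k\le k_1$. Also $|x|\le3|t|$ if $x\le0$. Thus \eqref{ubar} follows from \eqref{left}--\eqref{right} for large $C_0$. It gives $\overline u\ge K$ on $\{\zeta=0\}$. Distinguishing which of the two terms on the right of \eqref{ubar} is larger, we get for large $T$
\[
\Lambda\overline u^{1+\omega}\le Ce^{-(1+\alpha)\zeta}\one_{x\le0}+t^{-2}\overline u.
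\]
Since $\cP\underline u=-t^{-2}\overline u-C_1\cP Z^L$, the differential inequality follows from \eqref{Z} for large $C_1$. Finally, where $\overline u\ge K$, \eqref{ubar} gives $x\le0$, $\zeta\le C$ and $\overline u\le C$. There, $\underline u\le0$ for large $C_1$.
\end{proof}

The following maximum principle shows that an error of order $E$ at $t=-\infty$ has no effect.

\begin{lemma}\label{PL}
Let $L\ge0$ and $t_0\le-1$. In $D=\Omega_L\cap\{t\le t_0\}$, assume that $\overline v\ge0$, $\cP\overline v=0$ and $\cP z\le0$, with $z$ and $\overline v$ bounded on bounded time intervals. If $z\le0$ on $\{\zeta=0\}$, and $z\le C(\overline v/|t|+E)$ for $t\ll-1$, then $z\le0$ in $D$.
\end{lemma}

\begin{proof}
For $\ep>0$, the subsolution $z_\ep:=(z-\ep\overline v)^+$ is at most $CE$ for $t\le t_\ep$. For such $t$ and for $x\le0$, the function $y:=e^\zeta z_\ep$ is a subsolution of the heat equation in the variables $(t,\zeta)$. It is bounded by some $M$ and vanishes at $\zeta=0$. Let $t_1\le t_\ep$. For $t\le t_1$, the function $(y-M\zeta/|t_1|)^+$ vanishes near $x=0$. Extended by zero, it is a bounded ancient subsolution on the half-line $\zeta>0$ which vanishes at $\zeta=0$. It is therefore zero.

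Taking $t=t_1$, we get $z_\ep\le C\hat\zeta E/|t|$ for $t\le t_\ep$ and $x\le0$. This also holds for $x\ge0$, where $\hat\zeta\ge2|t|$. By \eqref{low}, it follows that $z_\ep\le C(p_1^L+CE)/|s|$ at each time $s\le t_\ep$, and thus at all later times. Let $s\to-\infty$, and then $\ep\to0$.
\end{proof}

\subsection{Construction of an entire solution with a given trace}

\begin{proposition}\label{exist}
For each measure $m$ on $J$, there is an entire solution with trace $m$. Any such solution $u$ belongs to $\cE$, has no other trace, and satisfies
\begin{equation}\label{sandwich}
\underline u\le u\le\overline u\ \text{ in }D,\quad\text{for every admissible pair }(t_0,L).
\end{equation}
\end{proposition}

\begin{proof}
Take the pair $(-T,0)$. Let $u_n$ solve \eqref{model} for $t>-n$, with initial datum $\min(K,\overline u)$ for $x\ge-2n$ and $K$ for $x\le-2n$. In $D\cap\{t\ge-n\}$, the maximum principle gives $u_n\le\overline u$. Hence $\cP u_n\ge-\Lambda\overline u^{1+\omega}\ge\cP\underline u$, and so $u_n\ge\underline u$. A subsequence converges to a solution $u$ in $\R^2$ that satisfies \eqref{trace}. Since $v_m(t,0)\ge|m|\,|t|\,e^{2t}$, we have $\underline u(t,0)>0$ for $t\ll-1$. Thus $u$ is positive.

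Now let $u$ be any entire solution with trace $m$. As $\kappa>0$ in $J$, we have $v_m(t,+\infty)=0$. So $u(t,+\infty)=0$ for $t\ll-1$, and $u\in\cE$ by Lemma \ref{decay}. For an admissible pair, $u-v_m^L=O(\overline u/|t|+E)$ in $D$ as $t\to-\infty$. Indeed, this follows from \eqref{trace} where $x\ge2t$, and in the remaining strip $u$ and $v_m^L$ are bounded while $E\ge1/2$. Lemma \ref{PL}, applied first to $u-\overline u$ and then to $\underline u-u$, gives \eqref{sandwich}.

Suppose that $u$ has another trace $m'$, with associated supersolution $\overline u'$ for $L=0$. Apply Lemma \ref{PL} to $\pm(v_m-v_{m'})-CE$, with $\overline v=\overline u+\overline u'$. It shows that $b(t):=v_m(t,0)-v_{m'}(t,0)$ is $O(e^{2t})$ as $t\to-\infty$. Hence $\int_{-\infty}^0e^{-\lambda t}b(t)\,dt$ is holomorphic for $\operatorname{Re}\lambda<2$. For $\operatorname{Re}\lambda<1$, it equals
\[
\int\frac1q\Big(\frac1{1+k^2-\lambda}-\frac1{1+(2-k)^2-\lambda}\Big)d(m-m')(k).
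\]
By the Stieltjes inversion formula, $m=m'$ in $\{k<1\}$. Then $b(t)=4|t|e^{2t}(m-m')(\{1\})$, and so $m=m'$.
\end{proof}

\subsection{Every element of $\cE$ has a trace}

We begin with the linear problem on the whole line, using the argument of \cite{KT,P}.

\begin{lemma}\label{choquet}
If $z\ge0$ solves $\cP z=0$ in $(-\infty,t_0)\times\R$ and $z(t,+\infty)=0$, then $z=\int e_k\,d\nu(k)$ for a nonnegative measure $\nu$ on $\{k\ge k_0:\kappa(k)>0\}$ which is finite on bounded sets.
\end{lemma}

\begin{proof}
Choose a positive continuous weight $\varpi$ with $\iint z\varpi\le1$. The nonnegative solutions $v$ with $\iint v\varpi\le1$ form a convex metrizable set for local uniform convergence. It is compact, by the Harnack inequality, local estimates and Fatou's lemma. By Choquet's theorem, $z$ is the barycenter of a probability measure on its extreme points.

A nonzero extreme point $v$ spans an extreme ray of the cone of nonnegative solutions. The Harnack inequality gives $v(\cdot-h,\cdot)\le C_hv$ for $h>0$, so $v(\cdot-h,\cdot)$ is a multiple of $v$. Hence $v=e^{\rho t}\psi(x)$ with $\psi>0$. Positivity on both half-lines forces $\rho\ge\max(1,\mu)$, that is, $\rho=1+k^2$ with $k\ge k_0$. Solving the equation for $\psi$ in $I_2$, we see that either $\liminf_{+\infty}\psi>0$, or $\kappa(k)>0$ and $v$ is a multiple of $e_k$. By Fatou's lemma, the points of the first type carry no mass. Finally, $\int e^{(1+k^2)t}d\nu=z(t,0)$ is finite.
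\end{proof}

\begin{proposition}\label{hastrace}
Every $u\in\cE$ has a trace.
\end{proposition}

\begin{proof}
In this proof, $\xi:=x-2t$ and $\tau:=|t|$. We work with $t\le-T$, where $T$ is increased finitely many times.

\medskip\noindent\emph{Step 1: rough bounds.} Since $u(0,+\infty)=0$, Lemma \ref{ray} with $c=0$ gives $u(t,x)\le e^{\mu t/2}$ for $t\le-1$ and $x$ larger than a constant. By the Harnack inequality,
\begin{equation}\label{rough1}
u(t,x)\le Ce^{\mu t/2}\quad\text{for }t\le0,\ x\ge-8.
\end{equation}
We claim that, for some $N_0$,
\begin{equation}\label{rough2}
u(t,x)\le C\tau^{N_0}e^{-\mu\xi/4}\quad\text{for }2t\le x\le0.
\end{equation}
By \eqref{rough1}, it is enough to consider a point $(s,y)$ with $2s\le y\le-8$. Put $S:=|y|/2-2$. For $r:=t-s-1\in[0,S]$, let $z:=x-y-2r$ and $R(r):=(1+\min(r,S-r))^{1/2}$. Let $\Psi(\theta):=\sin^2(\pi\theta)$, and choose $N_1$ with $\frac12|\Psi'|-\Psi''\le N_1\Psi$ in $[0,1]$. Consider
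\[
\underline v:=\delta S^{-1/\omega}u(s,y)\,b(r)\,e^{-z}\Psi(z/R)\quad\text{for }0\le z\le R,\qquad\frac{b'}b=-\frac{N_1}{R^2}-\frac\Lambda S,\quad b(0)=1.
\]
Its support lies in $I_1$. Since $|RR'|\le1/2$, we have $\cP\underline v\le-\Lambda\underline v/S\le-\Lambda\underline v^{1+\omega}$ for small $\delta$. Also $\underline v\le u$ at $r=0$, by the Harnack inequality. So $\underline v\le u$ at $r=S$, where $b(S)\ge e^{-\Lambda}(1+S/2)^{-2N_1}$. Taking $z=1/2$, we obtain
\[
u(s,y)\le CS^{N_0}\,u\Big(-\frac{y-2s}2-1,-\frac72\Big).
\]
Then \eqref{rough2} follows from \eqref{rough1}. As a consequence of these two bounds and \eqref{g}, there is $N$ such that
\begin{equation}\label{gsmall}
g\le\tau^{-2}\quad\text{for }\xi\ge N\ln\tau.
\end{equation}

\noindent\emph{Step 2: a sharp bound near the line $x=2t$.} For $\xi<2\tau$, the function $w(t,\xi):=e^\xi u(t,\xi+2t)$ solves $w_t=w_{\xi\xi}-gw$. For $\xi>0$, let
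\[
h(\tau,\xi):=\xi\tau^{-3/2}e^{-\xi^2/(4\tau)},\qquad\Theta(\tau,\xi):=\frac12+\tau^{-1/8}-\frac{\xi^2}{\tau^2}-\Big(\frac{N\ln\tau}\xi\Big)^{1/2}.
\]
For large $\tau$, we have $\Theta\le1$, and $\Theta>0$ implies $N\ln\tau<\xi<\tau$. Since $h_\tau=h_{\xi\xi}$,
\[
\frac{(h\Theta)_\tau-(h\Theta)_{\xi\xi}}h=-\frac{\tau^{-9/8}}8+\frac6{\tau^2}-\Big(\frac{N\ln\tau}\xi\Big)^{1/2}\Big(\frac1{2\tau\ln\tau}+\frac1{4\xi^2}-\frac1{2\tau}\Big).
\]
The last bracket is nonnegative unless $\xi^2>\tau/2$, and then the last term is at most $C\tau^{-5/4}\sqrt{\ln\tau}$. So the right-hand side is at most $-\tau^{-2}$ for large $\tau$. By \eqref{gsmall}, the integral $\int(h\Theta)^+w(-\tau,\xi)\,d\xi$ is nonincreasing in $\tau$. As $\Theta\ge3/16$ for $16N\ln\tau\le\xi\le\tau/4$, we get
\begin{equation}\label{int}
\int_{16N\ln\tau}^{\tau/4}h(\tau,\xi)\,w(-\tau,\xi)\,d\xi\le C.
\end{equation}

We draw two conclusions from \eqref{int}. First, the Harnack inequality at unit scale gives $w\le C\tau^{3/2}$ for $17N\ln\tau\le\xi\le\sqrt\tau$, while $w\le Ke^\xi\le K\tau^{17N}$ for smaller $\xi$. So there is $n\ge2$ such that $w=o(\tau^n)$ in the region
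\[
\Sigma:=\{0\le\xi\le\sqrt{\tau/n}\}.
\]
Second, the Harnack inequality at scale $\sqrt\tau$, which applies by \eqref{gsmall}, gives $w(-\tau,\sqrt{\tau/n})\le C\sqrt\tau$. Thus $w\le K+C\xi$ on both lateral sides of $\Sigma$. The function $B:=2\tau^n-n\xi^2\tau^{n-1}$ satisfies $B_t\ge B_{\xi\xi}$, and $B\ge\tau^n$ in $\Sigma$. Comparing $w$ with $K+C\xi+\ep B$ and letting $\ep\to0$, we obtain
\begin{equation}\label{sharp}
w\le K+C\xi\quad\text{in }\Sigma.
\end{equation}

\noindent\emph{Step 3: linearization.} By \eqref{g}, \eqref{gsmall}, \eqref{sharp} and \eqref{Z}, there is $C_2$ such that $gu\le C_2\cP Z^0+t^{-2}u$ for $\xi\ge0$. For $s<-T$, let $v^s$ be the bounded solution of $\cP v^s=0$ in $\{s<t<-T,\ \xi>0\}$ with $v^s=u$ at $t=s$ and $v^s=0$ at $\xi=0$. Then $u\le v^s+2KE$. Moreover, $e^{-1/|t|}v^s-C_2Z^0-u$ is a subsolution for $\cP+t^{-2}$ which is nonpositive on the parabolic boundary, so it is nonpositive. Hence the functions $v^s$ are locally bounded. Along a sequence $s\to-\infty$, they converge to a function $v\ge0$ such that
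\begin{equation}\label{lin}
\cP v=0\ \text{ for }\xi>0,\qquad v=0\ \text{ at }\xi=0,\qquad e^{-1/|t|}v-CE\le u\le v+CE.
\end{equation}
It remains to find $m$ such that $v=v_m+O(E)$.

\medskip\noindent\emph{Step 4: the modes close to $k=1$.} The function $\tilde w:=e^\xi v$ solves the heat equation for $0<\xi<2\tau$ and vanishes at $\xi=0$. By \eqref{int}--\eqref{lin},
\begin{equation}\label{int2}
\int_0^{\tau/4}h(\tau,\xi)\,\tilde w(-\tau,\xi)\,d\xi\le C.
\end{equation}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ in $[0,q_1/2]$ and $\chi=0$ in $[q_1,+\infty)$. Let $G_r(\xi):=(4\pi r)^{-1/2}e^{-\xi^2/(4r)}$. For $S>\tau$, put $\Gamma:=G_{S-\tau}(\xi-\eta)-G_{S-\tau}(\xi+\eta)$ and
\[
w_S(-\tau,\xi):=\int_0^\infty\Gamma\,\chi\Big(\frac\eta{2S}\Big)\,\tilde w(-S,\eta)\,d\eta.
\]
With $q:=\eta/(2S)$ and $\ell:=S/(S-\tau)\ge1$, completing the square gives
\begin{equation}\label{kernel}
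\frac{G_{S-\tau}(\xi-\eta)}{h(S,\eta)}=\frac{\sqrt\ell}{2q\sqrt{4\pi}}\exp\Big(\frac{\xi^2}{4\tau}-\ell\tau\Big(\frac\xi{2\tau}-q\Big)^2\Big),\qquad\Gamma=\big(1-e^{-2\ell q\xi}\big)G_{S-\tau}(\xi-\eta).
\end{equation}
Consider the images of the measures $(4\pi)^{-1/2}\chi(q)h(S,\eta)\tilde w(-S,\eta)\,d\eta$ under $\eta\mapsto k=1-q$. By \eqref{int2}, they converge weakly, along a sequence $S\to+\infty$, to a finite nonnegative measure $m_1$ on $[k_1,1]$. By \eqref{kernel}, along this sequence,
\[
w_S(t,\xi)\to\hat w(t,\xi):=\int e^{q^2t}\,\frac{\sinh q\xi}q\,dm_1(k).
\]

Fix $\rho$ with $\max(1,\mu)<\rho<1+k_1^2$. At $x=0$, that is, at $\xi=2\tau$, \eqref{int2} and \eqref{kernel} give
\[
e^{-\xi}w_S\le C\ell^{3/2}\tau\,e^{-\tau-\ell\tau k_1^2}\le Ce^{\rho t},
\]
uniformly in $S$. By the maximum principle in $\{t>-S,\ 2t<x<0\}$, we have $e^{-\xi}w_S\le v+Ce^{\rho t}$ there. Hence
\begin{equation}\label{one}
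v\ge e^{-\xi}\hat w-Ce^{\rho t}\quad\text{for }2t\le x\le0.
\end{equation}

Now let $0\le\xi\le1$. As $S\downarrow\tau$, we have $w_S(-\tau,\xi)\to\tilde w(-\tau,\xi)$. Writing $\chi$ for the function $\eta\mapsto\chi(\eta/(2S))$ and integrating by parts, we find
\[
\partial_Sw_S(-\tau,\xi)=-\int_0^\infty\Big[\Big(\frac\eta S\Gamma+2\Gamma_\eta\Big)\chi_\eta+\Gamma\chi_{\eta\eta}\Big]\tilde w(-S,\eta)\,d\eta.
\]
The bracket vanishes unless $q_1/2\le q\le q_1$, and there
\[
\Big|\frac\eta S-\frac{\eta\pm\xi}{S-\tau}\Big|\le\frac{C\ell\tau}S,\qquad|\chi_\eta|\le\frac CS,\qquad|\chi_{\eta\eta}|\le\frac C{S^2}.
\]
By \eqref{kernel}, the bracket is thus bounded by $CS^{-2}\ell^{3/2}\tau e^{-\ell\tau q_1^2/9}h(S,\eta)$ for large $\tau$. So $|\partial_Sw_S|\le CS^{-2}e^{-\delta\tau}$ by \eqref{int2}. Integration in $S$ yields
\begin{equation}\label{two}
|\tilde w-\hat w|\le Ce^{\delta t}\quad\text{for }0\le\xi\le1.
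\end{equation}

\noindent\emph{Step 5: the other modes.} Define
\[
\tilde v:=\int\frac1{2q}\Big(\frac{e_k}{A_k}-\frac{e_{2-k}}{A_{2-k}}\Big)dm_1(k).
\]
For $x\le0$, we have $e_k/A_k=e^{(1+k^2)t}\big(e^{-kx}+(A_k^{-1}-1)e^{kx}\big)$. The terms in $e^{-kx}$ contribute exactly $e^{-\xi}\hat w$ to $\tilde v$. The other terms, and the whole integrand for $x\ge0$, are difference quotients in $k$ over $[k,2-k]\subset[k_1,2-k_1]$, of size $O(\tau e^{(1+k_1^2)t})$. Thus $\tilde v=e^{-\xi}\hat w\,\one_{x\le0}+O(e^{\rho t})$. By \eqref{one} and \eqref{two}, the solution $r:=v-\tilde v$ satisfies
\[
r\ge-Ce^{\rho t}\quad\text{for }\xi\ge0,\qquad|r|\le Ce^{\delta t}\quad\text{for }0\le\xi\le1.
\]

Let $\chi_0(\xi)\in[0,1]$ be smooth, equal to $0$ for $\xi\le1/3$ and to $1$ for $\xi\ge2/3$. The function $F:=\cP(\chi_0r)$ is supported in $\{1/3\le\xi\le2/3\}$, and $|F|\le Ce^{\delta t}$ by interior estimates. Note that $\cP(e^{\delta t}E)=\delta e^{\delta t}E$. Solving $\cP z_1=F$ on the whole line with zero datum at time $s$ and letting $s\to-\infty$, we obtain an ancient solution with $|z_1|\le Ce^{\delta t}E$. Then $z:=\chi_0r-z_1$ solves $\cP z=0$ on the whole line, and $z\ge-Ce^{\rho t}-Ce^{\delta t}E$. The maximum principle from time $s$ gives
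\[
z\ge-Ce^{\rho s}e^{\max(1,\mu)(t-s)}-Ce^{\delta s}E.
\]
Letting $s\to-\infty$, we get $z\ge0$. Also $z(t,+\infty)=0$, by \eqref{lin} and Lemma \ref{decay}. Lemma \ref{choquet} gives $z=\int e_k\,d\nu$. Since $z\le CE$ as $x\to-\infty$, the measure $\nu$ vanishes on $(1,+\infty)$.

We have shown that $v=\tilde v+\int_Je_k\,d\nu+O(E)$ for $\xi\ge0$. In this region $e_{2-k}\le CE$, and $|A_k^{-1}-A_{2-k}^{-1}|\le Cq$ for $k\ge k_1$. Therefore
\[
v=v_m+O(E),\qquad dm:=\frac{dm_1}{2A_k}+q\,d\nu,
\]
and \eqref{trace} follows from \eqref{lin}. If $m$ were zero, Lemma \ref{PL} would give $u\le2Ke^{-L}E$ in $\Omega_L$ for every $L$, which is impossible.
\end{proof}

\subsection{Behavior as $t\to-\infty$ and uniqueness}

We first sharpen \eqref{trace} when $m$ stays away from $k=1$.

\begin{lemma}\label{super}
Let $u$ have trace $m$, with $k_-<1$, and let $W:=\int q^{-1}e_k\,dm$. There are $\delta,M,M'>0$ such that
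\[
W\big(1-MW^\delta-M'e^{\delta t}\big)\le u\le W\quad\text{for }t\le-1,\ x\in\R.
\]
\end{lemma}

\begin{proof}
We have $W=v_m+O(E)$ in $\Omega_0$. Lemma \ref{PL} gives $u\le W+2KE^L$ in $\Omega_L$, and letting $L\to+\infty$ we get $u\le W$.

For $x<0$, \eqref{ek} gives $|\partial_xe_k|\le(k+1/|x|)e_k$. So we can choose $\delta\le\omega$ and $R$ such that $(1+\delta)(W_x/W)^2\le1-\delta$ for $x\le-R$. For $x\ge-R$, we have $|W_x|\le CW$ and $W\le Ce^t$. The function $W^{1+\delta}$ satisfies the interface conditions, and
\begin{equation}\label{power}
\cP(W^{1+\delta})=\delta W^{1+\delta}\big(\mu_i-(1+\delta)(W_x/W)^2\big).
\end{equation}
Also $gu\le CW^{1+\delta}$. Choosing first $M$ and then $M'$ large, we see that $z:=W-MW^{1+\delta}-M'e^{\delta t}W-u$ satisfies $\cP z\le0$. It is bounded above by a constant $C$, and by $W-u$. Lemma \ref{PL} gives $z\le2CE^L$ in $\Omega_L$. Let $L\to+\infty$.
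\end{proof}

Assume now that $k_->0$. For $t\le0$, define $L(t)\ge0$ and $X(t)$ by
\begin{equation}\label{X}
\int\beta_k(t,L(t))\,dm=|m|,\qquad X(t):=2t-L(t).
\end{equation}
The function $(1-k)^2/k$ is decreasing in $(0,1]$. For $0<k'<k_-$, restricting the integral to $[k',1]$ gives $L(t)\le|t|(1-k')^2/k'+C$. Hence
\[
\limsup_{t\to-\infty}\frac{L(t)}{|t|}\le\frac{(1-k_-)^2}{k_-}.
\]
It follows that, for each $\ep>0$, $\beta_k(t,L(t))$ is exponentially small as $t\to-\infty$, uniformly in $k\le k_--\ep$. Thus $\beta_k(t,L(t))\,dm$ concentrates at $k_-$. Differentiating \eqref{X}, we obtain
\begin{equation}\label{Xprime}
X'(t)=2+\frac{\int q^2\beta_k\,dm}{\int k\beta_k\,dm}\longrightarrow k_-+\frac1{k_-}=:c_-\quad\text{as }t\to-\infty.
\end{equation}

\begin{lemma}\label{past}
Let $k_->0$, and let $u,u_1,u_2$ have trace $m$.
\begin{enumerate}
\item[(a)] $u(t,x)\to0$ as $t\to-\infty$ and $x-X(t)\to+\infty$.
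\item[(b)] There is a translate $\phi$ of $\phi_{1,c_-}$, depending only on $m$, such that $u(s+t,X(s)+x)\to\phi(x-c_-t)$ locally uniformly as $s\to-\infty$.
\item[(c)] For each $h>0$, there is $R$ such that $u_1(t+h,x)\ge u_2(t,x)$ for $t\ll-1$ and $x\ge X(t)+R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case $k_-<1$.} By \eqref{left} and the concentration at $k_-$, we have $W\le Ce^{-k_-(x-X(t))/2}+Ce^{\delta t}$ for $x\ge X(t)$. For the same reason,
\[
W(s+t,X(s)+x)\to\frac{|m|A_{k_-}}{1-k_-}\,e^{-k_-(x-c_-t)}\quad\text{as }s\to-\infty.
\]
Lemma \ref{super} gives (a), and together with Lemma \ref{liou} it gives (b). It also gives (c), since $e^hW(t,x)\le W(t+h,x)\le e^{2h}W(t,x)$.

\emph{Case $k_-=1$.} Now $L(t)=o(|t|)$, so the pair $(t_0,L(t_0))$ is admissible for all $t_0\ll-1$. By \eqref{sandwich}, with $L=L(t_0)$,
\begin{equation}\label{unif}
\Big(1-\frac1{|t|}\Big)\overline u-CE^L\le u\le\overline u\quad\text{in }D,
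\end{equation}
where $C$ does not depend on $t_0$. At time $t_0$, we have $\zeta=x-X(t_0)$. So (a) follows from \eqref{ubar}.

Let $U$ be a limit of $u(s+\cdot,X(s)+\cdot)$ along a sequence $s\to-\infty$. Use \eqref{unif} at time $t_0=s+t$, together with \eqref{left}, \eqref{Xprime} and the concentration at $k=1$. This gives
\[
\big|U(t,2t+\zeta)-2A_1|m|\,\zeta e^{-\zeta}\big|\le Ce^{-\zeta}\quad\text{for all }t\in\R,\ \zeta\ge0.
\]
Lemma \ref{liou} identifies $U$, and (b) follows.

For (c), take $t_0=t+h$ and $L=L(t_0)$. We have $\partial_tp_k^L=(1+k^2)p_k^L-4e^{-2qL}e_{2-k}$. By \eqref{low}, it follows that $\overline u_t\ge\overline u-CE^L$ in $D$. Hence, for $x\ge X(t_0)$,
\[
u_1(t+h,x)\ge\Big(1-\frac1{|t_0|}\Big)e^h\,\overline u(t,x)-C_hE^L(t,x).
\]
Since $\int\beta_k(t,L)\,dm\ge e^{-h}|m|$, \eqref{low} also gives $\overline u(t,x)\ge(\delta e^{-h}\hat\zeta-C)E^L(t,x)$. So the right-hand side above exceeds $\overline u(t,x)\ge u_2(t,x)$ as soon as $|t|$ and $x-X(t)$ are large.
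\end{proof}

\begin{proposition}\label{unique}
There is only one entire solution with a given trace, and it is increasing in $t$.
\end{proposition}

\begin{proof}
Let $u_1$ and $u_2$ have trace $m$, and let $h>0$. We show that
\begin{equation}\label{slide}
u_1(t+h,x)\ge u_2(t,x)
\end{equation}
for $t\ll-1$, and hence for all $t$. Letting $h\to0$ and exchanging the two solutions then gives uniqueness. With $u_1=u_2$, \eqref{slide} gives monotonicity, which is strict by the strong maximum principle and \eqref{rough1}. Fix $\eta>0$ such that $f_1'\le-\eta$ in $[K_1-\eta,K_1+\eta]$.

Assume first that $k_->0$. By Lemmas \ref{past} and \ref{rear}, there is $R$ with the following properties for $t\ll-1$. Inequality \eqref{slide} holds for $x\ge X(t)+R$, and both its sides lie in $[K_1-\eta,K_1+\eta]$ for $x\le X(t)-R$. By Lemma \ref{past}(b) and the strict monotonicity of $\phi$, it also holds for $|x-X(t)|\le R$ and $t\ll-1$. In the region $x\le X(t)-R$, the maximum principle from time $s$ gives $u_2(t,x)-u_1(t+h,x)\le2\eta e^{-\eta(t-s)}$. Letting $s\to-\infty$ proves \eqref{slide}.

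If $k_-=0$, then $\mu<1$ and $m$ is a Dirac mass at $0$. Thus $W=|m|e_0$, which equals $|m|e^t(1+\sigma\kappa(0)|x|)$ for $x\le0$. We repeat the argument with the regions $\{W\le1/R\}$, $\{1/R\le W\le R\}$ and $\{W\ge R\}$. In the first one, \eqref{slide} follows from Lemma \ref{super}.

For the second one, let $t_n\to-\infty$ and $W(t_n,x_n)\to e^b$, so that $x_n\to-\infty$. By Lemma \ref{super}, any limit of $u_j(t_n+\cdot,x_n+\cdot)$ is equivalent to $e^{t+b}$ as $t\to-\infty$, uniformly in $x$. Let $\vartheta$ be the solution of $\vartheta'=f_1(\vartheta)$ with $\vartheta(t)\sim e^t$ at $-\infty$, which exists by \eqref{fw}. By comparison with its translates, the limit is $\vartheta(t+b)$. Since $\vartheta$ is increasing, \eqref{slide} holds in the second region for $t\ll-1$.

Finally, if $W(t,x)$ is large, then $W(s,x)$ equals a fixed small constant at some time $s\le t-1$. By Lemmas \ref{super} and \ref{ray}, $u_j(t,x)$ is then bounded below. As in Lemma \ref{rear}, we get $u_j\to K_1$ as $t\to-\infty$ and $W\to+\infty$. The maximum principle in the third region completes the proof.
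\end{proof}

Propositions \ref{exist}, \ref{hastrace} and \ref{unique} show that $m\mapsto u_m$ is a bijection onto $\cE$.

\section{The entire solutions that are transition fronts}

\subsection{Behavior as $t\to+\infty$}

\begin{lemma}\label{tail}
Let $u=u_m$. For each $t\ll-1$, we have $u(t,x)\sim v_m(t,x)$ and $u_x(t,x)/u(t,x)\to-\kappa(k_+)$ as $x\to+\infty$.
\end{lemma}

\begin{proof}
Let $x\ge0$. If $k_+=1$, then $v_m=|m|(2x/\kappa(1)-4t)E$. If $k_+<1$, then $p_k^0\sim e_k/q$ as $x\to+\infty$, uniformly for $k\le k_++\ep<1$, while the other modes are $O((1+x)e^{-\kappa(k_++\ep)x})$. In both cases, $E/v_m\to0$ as $x\to+\infty$, and for fixed $t_*\ll-1$
\[
\frac{v_m(t,x+y)}{v_m(t_*,y)}\to z_0(t,x):=e^{(1+k_+^2)(t-t_*)-\kappa(k_+)x}\quad\text{as }y\to+\infty,
\]
locally uniformly. By \eqref{trace}, the functions $u(t,x+y)/v_m(t_*,y)$ are locally bounded for $t\le-T$. Along subsequences, they converge with their $x$-derivatives to a solution $z$ of $z_t=z_{xx}+\mu z$ such that $|z-z_0|\le Cz_0/|t|$. The maximum principle from time $s\to-\infty$ gives $z=z_0$.
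\end{proof}

\begin{proposition}\label{future}
Let $u=u_m$, with $\gamma:=\kappa(k_+)>0$, and let $c_+:=c_2(1+k_+^2)$. There is a function $X$, defined for large $t$, such that $|X(t)-X(s)|\le C(1+|t-s|)$, $X(t)/t\to c_+$, and
\[
u(t,x)\le Ce^{-\delta(x-X(t))}\quad\text{for }x\ge X(t).
\]
Moreover, $u(t,X(t)+\cdot)$ converges locally uniformly to a translate of $\phi_{2,c_+}$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
After a shift in time, we may assume that $u_x(0,x)/u(0,x)\to-\gamma$ as $x\to+\infty$. Write $c^*:=2\sqrt\mu$.

\medskip\noindent\emph{Case $\gamma<\sqrt\mu$.} Here $c_+=\gamma+\mu/\gamma$. Fix $0<\gamma_1<\gamma<\gamma_2<\sqrt\mu$. Choose a positive $C^1$ function $W_0$ that equals $u(0,\cdot)$ for large $x$ and satisfies $\gamma_1\le-W_0'/W_0\le\gamma_2$ in $\R$. Let $W:=e^{\mu t}G_t*W_0$ and $H:=e^{-\sqrt\mu(x-c^*t)}$. The ratio $-W_x/W$ is an average of $-W_0'/W_0$ with weight $G_t(x-\cdot)W_0$, so it stays in $[\gamma_1,\gamma_2]$. Take $\delta\le\omega$ with $(1+\delta)\gamma_2^2<\mu$. By \eqref{power} and comparison in $I_2$, for large $M$ and $C$,
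\begin{equation}\label{fut}
W-MW^{1+\delta}-CH\le u\le W+CH\quad\text{for }t\ge0,\ x\ge0.
\end{equation}

Define $X(t)$ by $W(t,X(t))=1$. Since $W_0\ge C^{-1}e^{-\gamma_2x}$ for $x\ge0$, the Gaussian formula gives $X(t)\ge(\gamma_2+\mu/\gamma_2)t-C$ for large $t$. Hence $X(t)-c^*t\to+\infty$, and $H\to0$ at bounded distance from $X(t)$. For each $R$, the contribution of $W_0\one_{x\le R}$ to $W$ is at most $C_RH$. So $-W_x/W\to\gamma$ at bounded distance from $X(t)$. By parabolic estimates, $W(s+t,X(s)+x)\to e^{-\gamma(x-c_+t)}$ as $s\to+\infty$, and $X'\to c_+$. All the conclusions now follow from \eqref{fut} and Lemma \ref{liou}.

\medskip\noindent\emph{Case $\gamma\ge\sqrt\mu$.} Here $c_+=c^*$. Fix $a>0$ with $2a<\min(u(0,0),\inf V)$. For $t\ge0$, let $X(t)$ be the smallest $x>0$ such that $u(t,x)=a$. Since $u$ increases to $V$, the function $X$ is nondecreasing and tends to $+\infty$. For each $\lambda\in(0,\sqrt\mu)$, comparison in $I_2$ gives
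\begin{equation}\label{exp}
u(t,x)\le C_\lambda e^{-\lambda x+(\lambda^2+\mu)t}\quad\text{for }t\ge0,\ x\ge0.
\end{equation}
In particular, $\limsup_{t\to+\infty}X(t)/t\le c^*$.

Fix $\lambda\in(0,\sqrt\mu)$ and $c:=\lambda+\mu/\lambda>c^*$. Replace $f_2$ by $0$ on $(-\infty,0)$, and let $\psi$ solve
\[
\psi''+c\psi'+f_2(\psi)=0\ \text{ in }\R,\qquad\psi(0)=2a,\qquad\psi'(0)=0.
\]
Then $\psi\le2a$ in $(-\infty,0]$. In $(0,+\infty)$, the function $y:=-\psi'/\psi$ solves $y'=y^2-cy+f_2(\psi)/\psi$. By \eqref{kpp}, it stays in $(0,\lambda]$. So $\psi$ decreases to $0$, and $y\to\lambda$.

For large $t_1$, the number $b:=ct_1-X(t_1)$ is large. Consider $z(t,x):=u(t,x)-\psi(x-ct+b)$ for $0\le t\le t_1$ and $x\ge0$. It is positive at $x=0$, and it is negative for large $x$ by \eqref{exp} with a larger exponent. At $t=0$, it changes sign exactly once. Indeed, for a fixed large $R$, it is positive in $[0,R]$, and $u(0,x)/\psi(x+b)$ is decreasing for $x\ge R$. We now use Sturm's theorem \cite{A}: on a bounded interval, the number of sign changes of a solution of a linear parabolic equation with bounded coefficients does not increase, provided the boundary values do not vanish. Thus $z(t_1,\cdot)$ changes sign only once. As $z(t_1,X(t_1))=-a$, we get $u(t_1,x)\le\psi(x-X(t_1))$ for $x\ge X(t_1)$.

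Since $\lambda$ is arbitrary, we have proved that for every $\lambda\in(0,\sqrt\mu)$ there are $C_\lambda$ and $T_\lambda$ such that
\[
u(t,x)\le C_\lambda e^{-\lambda(x-X(t))}\quad\text{for }t\ge T_\lambda,\ x\ge0.
\]
By comparison, it follows that $X(t)\le X(s)+C(1+t-s)$ for large $s\le t$.

Let $U$ be a limit of $u(s+\cdot,X(s)+\cdot)$ along a sequence $s\to+\infty$. It is an entire solution of $U_t=U_{xx}+f_2(U)$, with $U(0,0)=a$ and $U(0,x)\le C_\lambda e^{-\lambda x}$ for all $\lambda\in(0,\sqrt\mu)$. Apply Section \ref{sec4} to this homogeneous equation, after rescaling. By Lemma \ref{tail} and the Harnack inequality, the trace of $U$ is a Dirac mass at $k=1$. The same is true of the translates of the critical traveling front, and by Lemma \ref{tail} their traces take all possible masses. By Proposition \ref{unique}, $U$ is one of these translates, namely the one with $U(0,0)=a$. This proves the convergence. It also shows that $X(s+1)-X(s)\to c^*$, and so $X(t)/t\to c^*$.
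\end{proof}

\subsection{End of the proofs of Theorems \ref{th1} and \ref{th2}}

Let $\mu<2$ and $u=u_m$. If $\kappa(k_+)=0$, Lemma \ref{tail} shows that $u(t,\cdot)$ does not decay exponentially for $t\ll-1$. By Lemma \ref{decay}, $u$ is not a transition front. If $k_-=0$, Lemma \ref{super} gives $u\le Ce^t(1+|x|)$ for $t\le-1$. A transition front would satisfy $X(t)\ge-C(1+|t|)$ for $t\le0$ by Lemma \ref{decay}, and $u(t,X(t)-R)\ge\frac12\inf V$ for some $R$. These bounds are incompatible, so $u$ is not a transition front.

Assume now that $k_->0$ and $\kappa(k_+)>0$. For a large $T$, define $X(t)$ by \eqref{X} for $t\le-T$, by Proposition \ref{future} for $t\ge T$, and by $X(t)=0$ for $|t|<T$. By Lemma \ref{past}(a), Proposition \ref{future} and Lemma \ref{decay}, $u\to0$ as $x-X(t)\to+\infty$, uniformly in $t$. By Lemma \ref{past}(b) and Proposition \ref{future}, $\inf_tu(t,X(t))>0$. Lemma \ref{rear} then gives the limit behind $X(t)$. So $u$ is a transition front. Its speeds are $c_-=k_-+1/k_-=c_1(1+k_-^2)$ and $c_+=c_2(1+k_+^2)$. This completes the proof of Theorem \ref{th2}.

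We turn to Theorem \ref{th1}. Part (i) follows from Proposition \ref{nonex} and from Theorem \ref{th2}, applied for instance to a Dirac mass at $k=1$. In part (ii), the monotonicity is given by Proposition \ref{unique}. Shift $X$ by suitable constants for $t\le-T$ and for $t\ge T$. The two limits then hold at bounded distance from $X(t)$, by Lemma \ref{past}(b) and Proposition \ref{future}. They are uniform in $x$ by Definition \ref{deffront}, since $V(-\infty)=K_1$ and $V(+\infty)=K_2$.

For part (iii), put $\rho_\pm:=1+k_\pm^2$. The conditions $k_0\le k_+\le k_-\le1$, $k_->0$ and $\kappa(k_+)>0$ are exactly those stated there. Every such pair is realized by the sum of the Dirac masses at $k_+$ and $k_-$. Returning to the original variables completes the proof.\hfill$\Box$

\end{document}
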